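\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\colon}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\oA}{\overline{A}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oX}{\overline{X}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
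\newcommand{\eend}{\operatorname{end}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Dense orbits and $\tau$-tilting finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\tau$-tilting infinite algebra has a module variety
with an irreducible component which contains no dense orbit.
In other words, an algebra with the dense orbit property has only finitely
many bricks.
More generally, we prove Demonet's conjecture and the second
brick-Brauer--Thrall conjecture for all algebras whose irreducible
components of $d$-dimensional modules have $o(d^2)$ parameters.
We also show that an algebra is $\tau$-tilting finite if and only if
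$\dim \End(M)$ is bounded below by a positive multiple of $(\dim M)^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Irreducible components and dense orbits}
Let $A$ be a finite-dimensional algebra over an algebraically closed field $K$.
We write $\md(A,d)$ for the variety of $A$-module structures on $K^d$,
and $\cO_M$ for the orbit of $M \in \md(A,d)$ under $G_d := \GL_d(K)$.
The irreducible components of $\md(A,d)$ form the set $\irr(A,d)$, and
$\irr(A) := \bigcup_{d \ge 1} \irr(A,d)$.
For $Z \in \irr(A)$ let
\begin{align*}
c(Z) &:= \min\{ \dim Z - \dim \cO_M \mid M \in Z \},\\
\eend_A(Z) &:= \min\{ \dim \End_A(M) \mid M \in Z \},\\
E(Z) &:= \min\{ \dim \Hom_A(M,\tau(M)) \mid M \in Z \}.
\end{align*}
The \emph{number of parameters} $c(Z)$ vanishes exactly when $Z$ contains a
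dense orbit.
One calls $Z$ \emph{generically $\tau$-reduced} if $c(Z) = E(Z)$.
A \emph{brick} is a module with endomorphism ring $K$, and
a \emph{brick component} is a component which contains a brick.

Gei{\ss}, Labardini-Fragoso and Schr\"oer \cite{GLFS24} characterized the
components without a dense orbit by strict inequalities between generic values
of $\hom$, of $\ext^1$ and of the $E$-invariant.
We ask which algebras have such a component.
If there is none, then $A$ has the \emph{dense orbit property}.
Infinite representation type does not rule this out:
there are wild algebras with the dense orbit property \cite{CKW15,KL}.

The algebra $A$ is \emph{$\tau$-tilting finite} if it has only finitely many
functorially finite torsion classes.
By \cite{DIJ19} it is equivalent that $A$ has only finitely many torsion classes,
or only finitely many bricks.
Two open conjectures predict that $\tau$-tilting infiniteness is always
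detected by a single component.
\begin{itemize}\itemsep2mm
\item
\emph{Demonet's conjecture} \cite[Question~3.49]{D17}:
A $\tau$-tilting infinite algebra has a generically $\tau$-reduced component
without a dense orbit.
\item
\emph{The second brick-Brauer--Thrall conjecture} \cite{M20,STV21}:
A $\tau$-tilting infinite algebra has infinitely many bricks of the same
dimension. Equivalently, it has a brick component without a dense orbit.
\end{itemize}
Mousavand and Paquette \cite[Theorem~A]{MP26} recently proved that, for any given
algebra, the first conclusion implies the second.
The second conjecture is known for example for special biserial algebras
\cite{STV21}, for biserial algebras \cite{MPa}, and for algebras whose
Krull--Gabriel dimension is defined \cite{S26}.
To the best of our knowledge, it was not known whether an arbitrary
$\tau$-tilting infinite algebra has any component at all without a dense orbit.

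\subsection{Main results}
We consider the following growth condition, in which the error term depends only
on $d$:
\begin{equation}\label{eq:G}\tag{G}
\begin{gathered}
\text{There is a real number $\lambda < 1$ such that}\\
c(Z) \le \lambda \eend_A(Z) + o(d^2)
\quad\text{for $Z \in \irr(A,d)$ and $d \to \infty$}.
\end{gathered}
\end{equation}
Every algebra satisfies $c(Z) = O(d^2)$.
So \eqref{eq:G} can only fail if the number of parameters has the
largest possible order of growth.

\begin{Thm}\label{thm:main1}
Let $A$ be $\tau$-tilting infinite, and assume that \eqref{eq:G} holds.
Then $A$ has a generically $\tau$-reduced component without a dense orbit.
\end{Thm}

The dense orbit property implies \eqref{eq:G}.
This gives the following statement about arbitrary algebras.

\begin{Cor}\label{cor1:main1}
Every algebra with the dense orbit property is $\tau$-tilting finite.
\end{Cor}

Chindris, Kinser and Weyman \cite{CKW15} showed that such an algebra has
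finitely many bricks in each dimension.
Corollary~\ref{cor1:main1} says that it has finitely many bricks altogether.

Together with \cite[Theorem~A]{MP26}, Theorem~\ref{thm:main1} yields the second
brick-Brauer--Thrall conjecture, in its stable form, under the same assumption.

\begin{Cor}\label{cor2:main1}
Let $A$ be $\tau$-tilting infinite, and assume that \eqref{eq:G} holds.
Then there are infinitely many bricks of the same dimension vector which are
stable for a common integral weight.
\end{Cor}

For instance, both conjectures hold as soon as $c(Z) = o(d^2)$.
This includes the tame algebras, where $c(Z) \le d$ (compare \cite{dlP91}).
However, \eqref{eq:G} only concerns the generic points of the components, and it
allows wild families in their boundaries.

Our second theorem holds without any assumption on $A$.

\begin{Thm}\label{thm:main2}
The following are equivalent:
\begin{itemize}\itemsep2mm
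\item[(i)]
$A$ is $\tau$-tilting finite;
\item[(ii)]
There is some $\eps > 0$ with $\dim \End_A(M) \ge \eps (\dim M)^2$ for all
$M \in \md(A)$.
\end{itemize}
\end{Thm}

The new part is (i) $\implies$ (ii).
The converse follows from the first brick-Brauer--Thrall theorem \cite{ST22}.
Combining the two theorems gives a quantitative form of
Corollary~\ref{cor1:main1}.

\begin{Cor}\label{cor1:main2}
The following are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)]
$\sup\{ c(Z)/\eend_A(Z) \mid Z \in \irr(A) \} < 1$;
\item[(ii)]
There is some $\eps > 0$ with $\dim \md(A,d) \le (1-\eps)d^2$ for all $d$.
\end{itemize}
If these conditions hold, then $A$ is $\tau$-tilting finite.
\end{Cor}

Thus the supremum in (i) is at least $1$ for every $\tau$-tilting infinite algebra.
This is the bound predicted by the second brick-Brauer--Thrall conjecture, and it is
optimal.

We do not prove the two conjectures in general.
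What remains is the case in which, for each $\lambda < 1$, there is some $\eps > 0$
such that $c(Z) \ge \lambda \eend_A(Z) + \eps d^2$ for infinitely many components.
Section~\ref{subsec:example3} shows that our method breaks down at $\lambda = 1$.

Here is an outline of the proof of Theorem~\ref{thm:main1}.
We work in a torsion-free class which is minimal among those with infinitely many
bricks.
Let $B$ be a large module in this class with few endomorphisms, and let $L$ be a
submodule which is free over the faithful quotient of $A$ acting on $B$.
We compare the factor modules of $B$ by $L$ with the extensions of $B$ by $L$.
In the sum of the dimensions of these two families, the unknown term
$\dim\Ext^1(B,L)$ cancels.
Condition \eqref{eq:G} then forces $L \oplus B$ to deform to another module with few
endomorphisms.
From this we deduce that the Cartan form of some factor algebra of $A$ is not positive on
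a certain rational polyhedral cone.
Such a cone must contain a lattice point outside the $g$-vector fan.

Several ideas have antecedents.
Extremal torsion classes which are not functorially finite were used by
Sentieri \cite{Se23}.
The comparison of the two families is modelled on the crystal
operators on irreducible components in \cite{KS97}.
The last step is close in spirit to \cite[Theorem~1.3]{MPb}, where a lattice point outside
the fan is obtained from a given sequence of $\tau$-rigid modules whose
endomorphism rings grow subquadratically.

\subsection{Organization of the paper}
Section~\ref{sec:known} collects known facts on module varieties, projective
presentations, torsion pairs and quadratic forms.
All proofs are in Section~\ref{sec:proofs}.
After some elementary estimates in Section~\ref{subsec:estimates}, we introduce
the minimal torsion-free class in Section~\ref{subsec:minimal} and prove
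Theorem~\ref{thm:main2} in Section~\ref{subsec:growth}.
The dimension count is in Section~\ref{subsec:count}, and it is combined with
\eqref{eq:G} in Section~\ref{subsec:sequences}.
Section~\ref{subsec:cartan} deals with the Cartan form, and
Section~\ref{subsec:final} completes the proofs.
Section~\ref{sec:examples} contains examples.

\subsection{Conventions}
Modules are finite-dimensional left modules, and they form the category $\md(A)$.
Bricks are counted up to isomorphism.
Ideals are two-sided.
We put $a := \dim A$ and $D := \Hom_K(-,K)$.
The dimensions of $\Hom$, $\End$ and $\Ext^1$ are denoted by $\hom$, $\eend$ and
$\ext^1$.

The simple modules are $S(1),\ldots,S(n)$, with projective covers $P(i) = Ae_i$.
The multiplicity of $S(i)$ as a composition factor of $M$ is
$[M:S(i)] = \dim e_iM$.
For $x \in \R^n$ let
$$
x(M) := \sum_{i=1}^n x_i [M:S(i)].
$$
For sequences $u = (u_m)$ and $v = (v_m)$ of non-negative numbers, $u \ll v$ means
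$u_m = o(v_m)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Known results on varieties of modules and torsion pairs}\label{sec:known}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Varieties of modules}
The maps $\hom_A(-,?)$ and $\eend_A(-)$ are upper semicontinuous on module
varieties, see for example \cite{GLFS24}.
The dimension vector is locally constant.
Since $\dim \cO_M = d^2 - \eend_A(M)$, each $Z \in \irr(A,d)$ satisfies
\begin{equation}\label{eq:delta}
\delta(Z) := \dim Z - d^2 = c(Z) - \eend_A(Z).
\end{equation}

For modules $N$ and $L$, the \emph{cocycles} are the linear maps
$\zeta\df A \to \Hom_K(N,L)$ for which
$\left(\begin{smallmatrix} L & \zeta \\ 0 & N \end{smallmatrix}\right)$
is a module.
They form a vector space $Z^1_A(N,L)$ with
\begin{equation}\label{eq:cocycles}
\dim Z^1_A(N,L) = \ext^1_A(N,L) - \hom_A(N,L) + \dim N \dim L.
\end{equation}
As $\Ext^1_A(N,L)$ is a quotient of this space, we have
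\begin{equation}\label{eq:extbound}
\ext^1_A(N,L) \le a \dim N \dim L.
\end{equation}

\subsection{Projective presentations}\label{subsec:presentations}
A \emph{presentation} $X$ is a homomorphism $f\df P_1 \to P_0$ of projective
modules, viewed as a complex in degrees $-1$ and $0$.
Its \emph{weight} $w(X) \in \Z^n$ is the class $[P_0] - [P_1]$, written in the basis
$[P(1)],\ldots,[P(n)]$.
(The $g$-vectors in \cite{GLFS24} have the opposite sign.)
Let $C(X) := \Coker(f)$ and $\tau(X) := \Ker(\nu f)$, where $\nu$ is the Nakayama
functor.
Let $E(X,M)$ be the dimension of the cokernel of $\Hom_A(f,M)$.
Then
\begin{equation}\label{eq:weight}
E(X,M) = \hom_A(M,\tau(X)), \qquad
w(X)(M) = \hom_A(C(X),M) - E(X,M).
\end{equation}
We call $X$ \emph{rigid} if $E(X,C(X)) = 0$.

\begin{Lem}\label{lem:rigid}
Let $X$ be rigid with weight $x$.
Then $E(X,M) = 0$ if and only if $x(Q) \ge 0$ for all factor modules $Q$ of $M$.
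\end{Lem}

\begin{proof}
If $E(X,M) = 0$, then $E(X,Q) = 0$ and hence $x(Q) \ge 0$.
Otherwise let $Q$ be the image of a non-zero map $M \to \tau(X)$.
Then $E(X,Q) > 0$, and $\Hom_A(C(X),Q) = 0$ by rigidity.
So $x(Q) < 0$.
\end{proof}

Let $\oA = A/I$ be a factor algebra, and let $\oX := \oA \otimes_A X$ be given by
$\overline{f}\df \oP_1 \to \oP_0$.
For each $\oA$-module $M$ we have $E(\oX,M) = E(X,M)$.
In particular,
\begin{equation}\label{eq:injective}
E(X,D\oA) = \dim \Ker(\overline{f}).
\end{equation}
If this number is zero, then $E(X,M) = \ext^1_{\oA}(C(\oX),M)$.
The module $C(\oX)$ is a factor module of $C(X)$.
So $\oX$ is rigid whenever $X$ is.

The algebra $A$ is \emph{$E$-finite} if each $x \in \Z^n$ is the weight of a rigid
presentation.
By the previous remark, this property passes to factor algebras.
Plamondon's parametrization \cite[Theorem~1.2]{P13} shows that $A$ is $E$-finite
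if and only if all generically $\tau$-reduced components contain a dense orbit, see
also \cite[Section~1]{MP26}.

\subsection{Torsion pairs}
A \emph{torsion-free class} $\cG \subseteq \md(A)$ is closed under submodules and
extensions.
The corresponding torsion class is
${}^\perp\cG := \{ M \mid \Hom_A(M,\cG) = 0 \}$.
Dually, a torsion class $\cT$ determines the torsion-free class $\cT^\perp$.
Let $\Fac(M)$ and $\Sub(M)$ consist of the factor modules and of the submodules of the
modules $M^r$, respectively.

\begin{Thm}[{\cite{AIR14}, \cite[Theorem~3.1]{DIJ19}}]\label{thm:AIR}
Let $\cG$ be a functorially finite torsion-free class.
\begin{itemize}\itemsep2mm
\item[(i)]
There is a rigid presentation $X$ with
${}^\perp\cG = \Fac(C(X))$ and $\cG = \Sub(\tau(X))$, such that $X$ is a direct sum of
$n$ indecomposable presentations whose weights form a basis of $\Z^n$.
Moreover, for each $i$ there is a triangle
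$$
P(i) \to X^0 \to X^1 \to P(i)[1]
$$
in the homotopy category with $X^0,X^1 \in \add(X)$.
\item[(ii)]
There are finitely many functorially finite torsion-free classes, the
\emph{mutations} of $\cG$, with the following property.
If $\cG'$ is a torsion-free class with $\cG \subsetneq \cG'$
(resp.\ $\cG \supsetneq \cG'$), then some mutation $\cG''$ satisfies
$\cG \subsetneq \cG'' \subseteq \cG'$ (resp.\ $\cG \supsetneq \cG'' \supseteq \cG'$).
\end{itemize}
\end{Thm}

In (i), the class $\cG$ is defined by $\Hom_A(C(X),-) = 0$.
Hence it is open in each $\md(A,d)$.

Non-isomorphic bricks generate different torsion-free classes, see \cite{A20,DIJ19}.
For $M \not= 0$, the image of a non-zero endomorphism of minimal rank is a brick.
Thus each non-zero module in a torsion-free class $\cG$ has a factor module which is a
brick in $\cG$.

Each $\theta \in \R^n$ defines a torsion pair, see \cite[Section~3.1]{BKT14}.
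Its torsion class is
$$
\cT_\theta := \{ M \mid \theta(Q) > 0 \text{ for all non-zero factor modules $Q$ of $M$} \},
$$
and its torsion-free class consists of the modules $M$ for which
$$
\Theta(M) := \max\{ \theta(U) \mid U \text{ is a submodule of } M \}
$$
is zero.
Let $t_\theta(M)$ be the largest submodule of $M$ which lies in $\cT_\theta$.

\subsection{Quadratic forms}
The next lemma is folklore.

\begin{Lem}\label{lem:form}
Let $q$ be a quadratic form on $\R^n$ with rational coefficients, and let $\cK$ be a
rational polyhedral cone.
If $q$ is positive on $(\cK \cap \Z^n) \setminus \{0\}$, then $q$ is positive on
$\cK \setminus \{0\}$.
\end{Lem}

\begin{proof}
By continuity, $q \ge 0$ on $\cK$.
Suppose that $q(\theta) = 0$ for some non-zero $\theta \in \cK$.
Let $W$ be the span of the face of $\cK$ which has $\theta$ in its relative interior.
Then $\theta$ is a local minimum of $q|_W$, so it lies in the radical of $q|_W$.
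This radical is a rational subspace.
Its rational points close to $\theta$ are non-zero zeros of $q$ in $\cK$, a
contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Elementary estimates}\label{subsec:estimates}

\begin{Lem}\label{lem:greedy}
For modules $F \not= 0$ and $M$ there are homomorphisms $g_1,\ldots,g_h\df F \to M$ with
$h \ge \hom_A(F,M)/(\dim F)^2$ such that the submodules
$U_i := \Ima(g_1) + \cdots + \Ima(g_i)$ satisfy
$0 = U_0 \subsetneq U_1 \subsetneq \cdots \subsetneq U_h$.
\end{Lem}

\begin{proof}
Take a strictly increasing chain of this form which cannot be extended.
Then every map $F \to M$ has image in $U_h$, and $\dim U_h \le h \dim F$.
\end{proof}

\begin{Lem}\label{lem:product}
Let $\alpha > 0$, and assume that $\hom_A(F',M) \ge \alpha$ for all non-zero submodules
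$F'$ of $F$.
Then
$$
\hom_A(M,F) \le (\dim F)^3 \eend_A(M)/\alpha.
$$
\end{Lem}

\begin{proof}
We use induction on $\dim F$, the case $F = 0$ being trivial.
Take $g_i$ and $U_i$ as in Lemma~\ref{lem:greedy}.
Then $F_i := g_i^{-1}(U_{i-1})$ is a proper submodule of $F$, and composition with $g_i$
gives an injective map
$$
\Hom_A(M,F)/\Hom_A(M,F_i) \to \Hom_A(M,U_i)/\Hom_A(M,U_{i-1}).
$$
The dimensions of the targets add up to at most $\eend_A(M)$.
So for some $i$ we get
$$
\hom_A(M,F) \le \hom_A(M,F_i) + \frac{\eend_A(M)}{h}
\le \big((\dim F - 1)^3 + (\dim F)^2\big)\frac{\eend_A(M)}{\alpha}.
$$
The claim follows.
\end{proof}

\begin{Lem}\label{lem:Theta}
Let $\theta \in \R^n$ with $\max_i |\theta_i| = 1$.
\begin{itemize}\itemsep2mm
\item[(i)]
For each submodule $U$ of $M$ we have $|\Theta(M) - \Theta(M/U)| \le \dim U$.
\item[(ii)]
For each $e \ge 1$ there is a constant $\gamma$ such that
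$\hom_A(J,M) \le \gamma\,\Theta(M)$ for all $M$ and all $J \in \cT_\theta$ with
$\dim J \le e$.
\end{itemize}
\end{Lem}

\begin{proof}
For a submodule $W$ of $M$ we have
$\theta(W) - \theta((W+U)/U) = \theta(W \cap U)$, and this has absolute value at most
$\dim U$.
This gives (i).

For (ii) we can assume $J \not= 0$.
On modules of dimension at most $e$, the function $\theta$ takes finitely many values.
Let $\beta$ be the smallest positive one.
Apply Lemma~\ref{lem:greedy} to $J$ and $M$.
Each $U_i/U_{i-1}$ is a non-zero factor module of $J$.
Hence $\Theta(M) \ge \theta(U_h) \ge \beta h \ge \beta \hom_A(J,M)/e^2$.
\end{proof}

The following is a variant of Amitsur's lemma on locally linearly dependent operators
\cite{Am65}.

\begin{Lem}\label{lem:free}
Let $\oA$ be an algebra of dimension $p$, and let $B$ be an $\oA$-module with
$\dim I'B > ps$ for all non-zero ideals $I'$ of $\oA$.
Then $B$ has a submodule isomorphic to $\oA^s$.
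\end{Lem}

\begin{proof}
Let $U \cong \oA^r$ be a free submodule of maximal rank, and suppose $r < s$.
Choose $v \in N := B/U$ with $\dim \oA v$ maximal.
By the maximality of $r$ there is a non-zero $z \in \oA$ with $zv = 0$.
Let $b_1v,\ldots,b_kv$ be a basis of $\oA v$.

Suppose that $zv' \notin \oA v$ for some $v' \in N$.
Then for general $t \in K \setminus \{0\}$ the vectors
$b_1(v+tv'),\ldots,b_k(v+tv')$ and $zv' = t^{-1}z(v+tv')$ are linearly independent.
This contradicts the choice of $v$.
So $zN \subseteq \oA v$.
For $I' := \oA z \oA$ we get $I'N \subseteq \oA v$, and therefore
$\dim I'B \le pr + p \le ps$, a contradiction.
\end{proof}

\subsection{A minimal torsion-free class}\label{subsec:minimal}
We call a torsion-free class \emph{small} if it contains only finitely many
torsion-free classes, and \emph{large} otherwise.
A small class contains only finitely many bricks.
It is also functorially finite, since by Theorem~\ref{thm:AIR}(ii) it is equal to each of its
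maximal functorially finite torsion-free subclasses.

\begin{Lem}\label{lem:minimal}
Let $A$ be $\tau$-tilting infinite.
Then there is a minimal large torsion-free class $\cF$.
It has the following properties:
\begin{itemize}\itemsep2mm
\item[(i)]
$\cF$ is the union of a chain $\cF_0 \subsetneq \cF_1 \subsetneq \cdots$ of small
torsion-free classes;
\item[(ii)]
$\cF \cap \md(A,d)$ is open in $\md(A,d)$ for all $d$;
\item[(iii)]
$\cF$ contains bricks of arbitrarily large dimension.
\end{itemize}
\end{Lem}

\begin{proof}
The class $\md(A)$ is large.
Suppose that a totally ordered set of large classes has a small intersection $\cG$.
Each member contains one of the finitely many mutations $\cG'' \supsetneq \cG$.
Since the set is totally ordered, one such $\cG''$ lies in all members, which is
impossible.
So $\cF$ exists by Zorn's lemma.

All proper torsion-free subclasses of $\cF$ are small.
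If $\cF$ were functorially finite, each of them would lie in one of finitely many small
mutations of $\cF$, and $\cF$ would be small.
Hence $\cF$ is not functorially finite.
Starting with $\cF_0 = 0$, Theorem~\ref{thm:AIR}(ii) now gives an infinite strictly
increasing chain of functorially finite classes $\cF_j \subsetneq \cF$.
Its union is large, so it equals $\cF$.
This proves (i).

For fixed $d$, the increasing chain of open sets $\cF_j \cap \md(A,d)$ is stationary.
This gives (ii), and it shows that $\cF$ has only finitely many bricks of dimension $d$.
For each $j$ there is a non-zero module in $\cF_{j+1} \cap {}^\perp\cF_j$.
It has a factor module which is a brick in $\cF_{j+1}$, and this brick is not in $\cF_j$.
So $\cF$ contains infinitely many bricks, and (iii) follows.
\end{proof}

\subsection{Modules with few endomorphisms}\label{subsec:growth}

\begin{Prop}\label{prop:limit}
Let $(M_m)$ be a sequence of non-zero modules with dimensions $d_m$ such that
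$\eend_A(M_m) = o(d_m^2)$.
For a non-principal ultrafilter $\omega$ on the index set let
$$
\cT := \{ L \in \md(A) \mid \lim\nolimits_\omega \hom_A(L,M_m)/d_m = 0 \}.
$$
Then $\cT$ is a torsion class, and $\cT^\perp$ is large.
\end{Prop}

\begin{proof}
By left exactness of $\Hom$, the class $\cT$ is closed under factor modules and extensions.
Suppose that $\cT^\perp$ is small, and let $X$ be the corresponding presentation from
Theorem~\ref{thm:AIR}(i).
None of the finitely many bricks in $\cT^\perp$ lies in $\cT$, and each non-zero
$F \in \cT^\perp$ maps onto one of them.
So there is some $\eps > 0$ such that, for $\omega$-almost all $m$, we have
$\hom_A(F,M_m) \ge \eps d_m$ for all non-zero $F \in \cT^\perp$.
Lemma~\ref{lem:product} gives
$$
\lim\nolimits_\omega \hom_A(M_m,\tau(X))/d_m = 0.
$$
The module $M_m$ has a submodule in $\Fac(C(X))$ with factor module in $\Sub(\tau(X))$.
Therefore
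$$
d_m \le \hom_A(C(X),M_m) \dim C(X) + \hom_A(M_m,\tau(X)) \dim \tau(X).
$$
Divide by $d_m$ and take the limit.
As $C(X) \in \cT$, we obtain $1 \le 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
If (ii) fails, then Proposition~\ref{prop:limit} produces a large torsion-free class.
So $A$ is $\tau$-tilting infinite.
If (i) fails, then (ii) fails by Lemma~\ref{lem:minimal}(iii).
\end{proof}

\begin{Cor}\label{cor:growth}
Let $\cF$ be as in Lemma~\ref{lem:minimal}, and let $(M_m)$ be a sequence of non-zero
modules in $\cF$ with dimensions $d_m$ such that $\eend_A(M_m) = o(d_m^2)$.
Then for each non-zero $F \in \cF$ the following hold:
\begin{itemize}\itemsep2mm
\item[(i)]
$\liminf_m \hom_A(F,M_m)/d_m > 0$;
\item[(ii)]
$\hom_A(M_m,F) = O(\eend_A(M_m)/d_m)$.
\end{itemize}
\end{Cor}

\begin{proof}
If (i) fails, we can choose $\omega$ in Proposition~\ref{prop:limit} such that
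$F \in \cT$.
We have ${}^\perp\cF \subseteq \cT$, and hence $\cT^\perp \subsetneq \cF$.
This contradicts the minimality of $\cF$.

For (ii) choose $j$ with $F \in \cF_j$.
Each non-zero submodule of $F$ maps onto one of the finitely many bricks in $\cF_j$.
Apply (i) to these bricks and use Lemma~\ref{lem:product}.
\end{proof}

\subsection{Adding and removing a free module}\label{subsec:count}
Recall the number $\delta(Z)$ from \eqref{eq:delta}.

\begin{Prop}\label{prop:count}
Let $\oA$ be a factor algebra of $A$ of dimension $p$.
Let $B$ be a $d$-dimensional $\oA$-module which has a submodule isomorphic to $L := \oA^s$,
and put $\ell := ps$.
Then there are $Z^- \in \irr(A,d-\ell)$ and $Z^+ \in \irr(A,d+\ell)$ with
$L \oplus B \in Z^+$ and
$$
\delta(Z^-) + \delta(Z^+) \ge -2ps^2 - 3\eend_A(B).
$$
\end{Prop}

\begin{proof}
Fix bases of $L$ and $B$, and let $e := \ext^1_{\oA}(B,L)$.
For each $\oA$-module $M$ we have $\hom_A(L,M) = s \dim M$.
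In particular, $\eend_A(L) = ps^2$.

We first remove $L$.
Let $V$ be the set of linear isomorphisms $g\df L \oplus K^{d-\ell} \to B$ whose restriction
to $L$ is $A$-linear.
This is a non-empty open subset of a vector space of dimension $sd + d(d-\ell)$.
For $g \in V$ we have
$$
g^{-1}Bg = \begin{pmatrix} L & \zeta \\ 0 & N \end{pmatrix}
$$
with $N \in \md(\oA,d-\ell)$ and $\zeta \in Z^1_{\oA}(N,L)$.
The pair $(N,\zeta)$ determines $g$ up to $\Aut_A(B)$.
The exact sequence
$$
\End_A(L) \to \Ext^1_{\oA}(N,L) \to \Ext^1_{\oA}(B,L)
$$
and \eqref{eq:cocycles} show that
$\dim Z^1_{\oA}(N,L) \le e + ps^2 + \ell(d-\ell)$.
So the fibres of $g \mapsto N$ have dimension at most
$\eend_A(B) + e + ps^2 + \ell(d-\ell)$.
The image of this map is irreducible.
For a component $Z^-$ of $\md(A,d-\ell)$ which contains it, we get
\begin{equation}\label{eq:down}
\delta(Z^-) \ge sd - e - ps^2 - \eend_A(B).
\end{equation}

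Next we add $L$.
Consider the morphism
$$
G_{d+\ell} \times Z^1_{\oA}(B,L) \to \md(A,d+\ell), \quad
(g,\zeta) \mapsto g \begin{pmatrix} L & \zeta \\ 0 & B \end{pmatrix} g^{-1}.
$$
Its source is irreducible of dimension $(d+\ell)^2 + e - \hom_A(B,L) + d\ell$.
Let $Z^+$ be a component which contains the image.
Then $L \oplus B \in Z^+$.
Each $M$ in the image is an $\oA$-module.
A point in the fibre over $M$ is determined by a monomorphism $f\df L \to M$, an
isomorphism $\Coker(f) \to B$, and a linear section of the resulting map $M \to B$.
So this fibre has dimension at most $s(d+\ell) + \eend_A(B) + d\ell$.
Since $L$ embeds into $B$, we have $\hom_A(B,L) \le \eend_A(B)$.
It follows that
\begin{equation}\label{eq:up}
\delta(Z^+) \ge e - sd - ps^2 - 2\eend_A(B).
\end{equation}
Now add \eqref{eq:down} and \eqref{eq:up}.
\end{proof}

\subsection{Short exact sequences with a free kernel}\label{subsec:sequences}
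In Sections~\ref{subsec:sequences} and \ref{subsec:cartan} we assume that $A$ is
$\tau$-tilting infinite and satisfies \eqref{eq:G}.
We fix $\cF = \bigcup_j \cF_j$ as in Lemma~\ref{lem:minimal}.
Let $X_j$ be the presentation which Theorem~\ref{thm:AIR}(i) attaches to $\cF_j$.
Its weight $x_j$ is non-zero, being the sum of the vectors of a basis.
After passing to a subchain, we can assume that
$$
\theta := \lim_{j \to \infty} x_j/\|x_j\|_\infty
$$
exists.
If $U \in \cF$, then $x_j(U) \le 0$ for all large $j$ by \eqref{eq:weight}.
Hence
\begin{equation}\label{eq:ThetaF}
\Theta(M) = 0 \quad\text{for all } M \in \cF.
\end{equation}

\begin{Prop}\label{prop:sequences}
There are factor algebras $A_m$ of $A$, integers $r_m \to \infty$ and short exact sequences
of $A_m$-modules
$$
0 \to A_m^{r_m} \to N_m \to N_m' \to 0
$$
with the following properties:
\begin{itemize}\itemsep2mm
\item[(i)]
$\Theta(N_m) = o(r_m)$ and $\Theta(N_m') = o(r_m)$;
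\item[(ii)]
$\hom_A(N_m,F) = o(r_m)$ for each $F \in \cF$;
\item[(iii)]
If $S(i)$ is a composition factor of some module in $\cF$, then it is a composition factor of
$N_m$ for all large $m$.
\end{itemize}
\end{Prop}

\begin{proof}
The annihilator of a module can shrink under deformation.
The extremal choice in Step~1 ensures that this effect is negligible.
All objects below depend on $m$.
We drop this index, and we discard finitely many values of $m$ whenever necessary.

\emph{Step 1: An extremal sequence.}
Let $\mu_0(d)$ be the maximum of $d$ and of all numbers $c(Z) - \lambda\eend_A(Z)$ with
$Z \in \irr(A,d')$ and $d' \le d$.
By \eqref{eq:G} we have $\mu_0(d) = o(d^2)$.
Put
$$
\mu(d) := d^2 \sup_{d' \ge d} \mu_0(d')/(d')^2.
$$
Then $\mu$ is non-decreasing, $\mu \ge \mu_0$, and $\mu(d)/d^2$ decreases to $0$.
In particular, $\mu(2d) \le 4\mu(d)$.
By \eqref{eq:delta} we get
\begin{equation}\label{eq:mu}
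\delta(Z) + (1-\lambda)\eend_A(Z) \le 4\mu(d)
\quad\text{for } Z \in \irr(A,d') \text{ and } d' \le 2d.
\end{equation}

For a non-zero module $M$ and $t \ge 0$ define
\begin{align*}
\kappa(M) &:= \big(\eend_A(M) + \mu(\dim M)\big)/\dim M,\\
p(M,t) &:= \min\{ \dim A/I \mid I \text{ is an ideal of $A$ with } \dim IM \le t \}.
\end{align*}
We have $\kappa(M) \ge 1$, and $p(M,t)$ is non-increasing in $t$.
Call a sequence of pairs $(M,t)$ \emph{admissible} if $M \in \cF$ and
$\kappa(M) \ll t \ll \dim M$.
By Lemma~\ref{lem:minimal}(iii) there is a sequence of bricks in $\cF$ with
$\kappa(M) \ll \dim M$.
So admissible sequences exist.

Let $p$ be the largest integer such that some admissible sequence satisfies
$p(M,t) \ge p$ for all $m$.
Then $1 \le p \le a$.
Subsequences of admissible sequences are admissible.
Therefore
\begin{equation}\label{eq:max}
\text{each admissible sequence satisfies $p(M,t) \le p$ for all large $m$.}
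\end{equation}
Fix an admissible sequence $(M,u)$ with $p(M,u) \ge p$, and choose sequences of integers
$t$ and $s$ with
$$
\kappa(M) \ll t \ll s \ll u \ll \dim M.
$$

\emph{Step 2: A free submodule.}
The sequence $(M,t)$ is admissible, so $p(M,t) = p$.
Choose an ideal $I$ with $\dim IM \le t$ such that $\oA := A/I$ has dimension $p$.
Let
$$
B := \{ v \in M \mid Iv = 0 \} \quad\text{and}\quad d := \dim B.
$$
Then $B \in \cF$ is an $\oA$-module.
Each element of $I$ has rank at most $t$ on $M$.
Hence $\dim M/B \le at$, and $d/\dim M \to 1$.
By \eqref{eq:extbound},
$$
\eend_A(B) \le \hom_A(B,M) \le \eend_A(M) + \ext^1_A(M/B,M) = O(td).
$$
We also have $\mu(d) \le \mu(\dim M) = o(td)$.

If $I'$ is an ideal which strictly contains $I$, then $\dim I'M > u$, because
$p(M,u) \ge p$.
Thus
$$
\dim I'B \ge \dim I'M - a \dim M/B > u - a^2t > ps.
$$
By Lemma~\ref{lem:free}, the module $L := \oA^s$ embeds into $B$.
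In particular, $L \oplus B \in \cF$.

\emph{Step 3: Deforming $L \oplus B$.}
Let $Z^-$ and $Z^+$ be as in Proposition~\ref{prop:count}.
Applying \eqref{eq:mu} to both components gives
$$
(1-\lambda)\eend_A(Z^+) \le 8\mu(d) - \delta(Z^-) - \delta(Z^+)
\le 8\mu(d) + 2ps^2 + 3\eend_A(B).
$$
Since $t \ll s \ll d$ and $\lambda < 1$, we conclude that
\begin{equation}\label{eq:endsmall}
\eend_A(Z^+) = o(sd).
\end{equation}

Let $v_1,\ldots,v_s \in K^{d+ps}$ be free generators of the summand $L$ of $L \oplus B$.
For $M' \in Z^+$ let $L'$ be the submodule of $M'$ generated by these vectors.
Consider the following conditions on $M'$:
\begin{itemize}\itemsep1mm
\item[(a)] $M' \in \cF$;
\item[(b)] $[L':S(i)] \ge [L:S(i)]$ for all $i$;
\item[(c)] $\theta(W) \le \theta(L)$ for all submodules $W$ of $M'$ which contain $L'$.
\end{itemize}
Condition (a) is open by Lemma~\ref{lem:minimal}(ii).
Condition (b) is open, since $[L':S(i)]$ is the rank of a linear map
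$(e_iA)^s \to K^{d+ps}$ which depends algebraically on $M'$.
Grassmannians are projective, so the existence of a submodule with a given dimension vector
which contains $v_1,\ldots,v_s$ is a closed condition.
Hence (c) is open as well.

The module $L \oplus B$ satisfies all three conditions, where for (c) we use
$\Theta(B) = 0$.
As $Z^+$ is irreducible, we can choose $M' \in Z^+$ which satisfies (a), (b), (c) and
$\eend_A(M') = \eend_A(Z^+)$.
By (b) and (c),
\begin{equation}\label{eq:cokernel}
\Theta(M'/L') \le \theta(L) - \theta(L') \le \dim L' - ps.
\end{equation}

\emph{Step 4: The exact sequence.}
By \eqref{eq:endsmall} we have $\kappa(M') \ll s$.
Choose integers $t'$ with $\kappa(M') \ll t' \ll s$.
Then $(M',t')$ is admissible.
By \eqref{eq:max} there is an ideal $I'$ with $\dim I'M' \le t'$ such that $A' := A/I'$ has
dimension at most $p$.
Let $N := M'/I'M'$, and let $L''$ be the image of $L'$ in $N$.
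This is an $A'$-module with $s$ generators.
Together with (b) this gives
$$
ps - t' \le \dim L'' \le ps \quad\text{and}\quad \dim L' \le ps + t'.
$$
Build up $L''$ by adding the images of $v_1,\ldots,v_s$ one at a time.
Each step raises the dimension by at most $p$.
So at least $r := s - t'$ steps raise it by exactly $p$.
It follows that $\dim A' = p$, and that $r$ of the generators span a free submodule
$L_0 \cong (A')^r$ of $L''$.
We have $\dim L''/L_0 \le pt'$.
With $N' := N/L_0$ we obtain an exact sequence
$$
0 \to (A')^r \to N \to N' \to 0.
$$
It remains to check (i), (ii) and (iii).
Note that $t' \ll r$ and $r/s \to 1$.

By \eqref{eq:ThetaF} and Lemma~\ref{lem:Theta}(i) we have $\Theta(N) \le t'$.
The module $N/L''$ is a factor module of $M'/L'$ by a submodule of dimension at most $t'$,
and of $N'$ by a submodule of dimension at most $pt'$.
So \eqref{eq:cokernel} and Lemma~\ref{lem:Theta}(i) give $\Theta(N') \le (p+2)t'$.
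This proves (i).

Corollary~\ref{cor:growth} applies to the modules $M'$.
For $F \in \cF$ it gives
$\hom_A(N,F) \le \hom_A(M',F) = O(\kappa(M')) = o(r)$, which is (ii).

If $S(i)$ occurs in a module in $\cF$, then the largest factor module $F$ of $P(i)$ which
lies in $\cF$ is non-zero.
By Corollary~\ref{cor:growth}(i), the number $[M':S(i)] = \hom_A(F,M')$ exceeds $t'$ for
large $m$.
This proves (iii).
\end{proof}

\subsection{The Cartan form of a factor algebra}\label{subsec:cartan}
For a factor algebra $\oA = A/I$ let $\oP(k) := P(k)/IP(k)$, and define
\begin{align*}
b_{\oA}(y,x) &:= \sum_{i,k=1}^n y_i x_k [\oP(k):S(i)] \qquad (x,y \in \R^n),\\
\cK_{\oA} &:= \{ x \in \R^n \mid x(Q) \ge 0 \text{ for all factor modules $Q$ of } D\oA \}.
\end{align*}
Thus $b_{\oA}$ is an integral bilinear form, and $\cK_{\oA}$ is a rational polyhedral cone.
Both are determined by dimension vectors of modules of dimension at most $a$.
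So only finitely many pairs $(b_{\oA},\cK_{\oA})$ occur.
If $X$ is a presentation with $E(X,D\oA) = 0$, then \eqref{eq:injective} shows that
\begin{equation}\label{eq:cartan}
b_{\oA}(y,w(X)) = y(C(\oX)) \quad\text{for all } y \in \R^n.
\end{equation}

\begin{Lem}\label{lem:torsionfree}
Let $(A_m)$ be as in Proposition~\ref{prop:sequences}, and fix $j$.
Then for all large $m$ we have $x_j \in \cK_{A_m}$ and $b_{A_m}(\theta,x_j) \le 0$.
\end{Lem}

\begin{proof}
Write $X$, $\oA$, $r$, $N$, $N'$ for $X_j$, $A_m$, $r_m$, $N_m$, $N_m'$.
Since $\tau(X) \in \cF$, Proposition~\ref{prop:sequences}(ii) and \eqref{eq:weight} give
$$
E(X',N) = o(r) \quad\text{for each } X' \in \add(X).
$$
The $\oA$-module $D\oA$ is injective, and it is a factor module of $\oA^a$.
Since $\oA^r$ embeds into $N$, there is an epimorphism $N^a \to (D\oA)^r$.
Hence $rE(X,D\oA) \le aE(X,N) = o(r)$.
For large $m$ this forces $E(X,D\oA) = 0$.
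So $x_j \in \cK_{\oA}$ by Lemma~\ref{lem:rigid}.
By \eqref{eq:cartan} it remains to show that $t_\theta(C(\oX)) = 0$.

Fix $i$ and a triangle $P(i) \to X^0 \to X^1 \to P(i)[1]$ as in Theorem~\ref{thm:AIR}(i).
Apply $\oA \otimes_A -$ and take cohomology.
By \eqref{eq:injective} we get a short exact sequence
$$
\eta\df\quad 0 \to \oP(i) \to C^0 \to C^1 \to 0
$$
with $C^k := C(\oX^k)$.
Moreover, $\ext^1_{\oA}(C^1,N) = E(X^1,N) = o(r)$.
The dimensions of $C^0$ and $C^1$ are bounded independently of $m$.
Let $J^k := t_\theta(C^k)$.

We claim that, for large $m$, the pullback $\eta'$ of $\eta$ along $J^1 \subseteq C^1$ splits.
Suppose it does not.
The module $\oP(i)$ is a direct summand of each of the $r$ copies of $\oA$ in $\oA^r$.
Pushing $\eta'$ out along these $r$ inclusions gives an $r$-dimensional subspace of
$\Ext^1_{\oA}(J^1,\oA^r)$.
Consider the exact sequence
$$
\Hom_A(J^1,N') \to \Ext^1_{\oA}(J^1,\oA^r) \to \Ext^1_{\oA}(J^1,N).
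$$
Our subspace consists of restrictions of extensions of $C^1$.
So it is mapped into the image of $\Ext^1_{\oA}(C^1,N) \to \Ext^1_{\oA}(J^1,N)$.
Therefore
$$
r \le \hom_A(J^1,N') + \ext^1_{\oA}(C^1,N).
$$
The right-hand side is $o(r)$ by Lemma~\ref{lem:Theta}(ii) and
Proposition~\ref{prop:sequences}(i).
This proves the claim.

A splitting $J^1 \to C^0$ has image in $J^0$.
So $J^0 \to J^1$ is a split epimorphism.
Its kernel $J$ is a direct summand of $J^0$, and hence $J \in \cT_\theta$.
It is also a submodule of $\oP(i)$.
If $J \not= 0$, then $\hom_A(J,N) \ge r$.
For large $m$ this is again excluded by Lemma~\ref{lem:Theta}(ii) and
Proposition~\ref{prop:sequences}(i).
Thus $J^0 \cong J^1$.

The weights of the indecomposable summands of $X$ form a basis of $\Z^n$.
So there is a linear form $\varphi$ on $\Z^n$ with
$$
\varphi(w(X')) = \dim t_\theta(C(\overline{X'})) \quad\text{for all } X' \in \add(X).
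$$
We have just seen that $\varphi$ vanishes on $w(X^0) - w(X^1)$, which is the $i$-th standard
basis vector.
For large $m$ this holds for all $i$.
Hence $\varphi = 0$ and $t_\theta(C(\oX)) = 0$.
\end{proof}

\begin{Prop}\label{prop:isotropic}
Assume that each simple module is a composition factor of some module in $\cF$.
Then there is an ideal $I \subseteq \rad(A)$ such that
$\theta \in \cK_{A/I}$ and $b_{A/I}(\theta,\theta) \le 0$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:sequences}(iii), for large $m$ all simple $A$-modules are
$A_m$-modules.
So Lemma~\ref{lem:torsionfree} gives for each $j$ an ideal $I_j \subseteq \rad(A)$ with
$x_j \in \cK_{A/I_j}$ and $b_{A/I_j}(\theta,x_j) \le 0$.
The pair $(b_{A/I_j},\cK_{A/I_j})$ is the same for infinitely many $j$.
Divide by $\|x_j\|_\infty$ and pass to the limit along these $j$.
\end{proof}

\subsection{Components without a dense orbit}\label{subsec:final}

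\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By Section~\ref{subsec:presentations}, a counterexample is an algebra $A$ which is
$\tau$-tilting infinite, is $E$-finite and satisfies \eqref{eq:G}.
Choose one with $n$ minimal, and let $\cF$ be as in Lemma~\ref{lem:minimal}.

Suppose that some $S(i)$ occurs in no module in $\cF$.
Then $\cF \subseteq \md(A')$ for $A' := A/Ae_iA$.
So $A'$ has infinitely many bricks, and it is $E$-finite.
It also satisfies \eqref{eq:G}, since $\md(A',d)$ is open and closed in $\md(A,d)$.
This contradicts the minimality of $n$.

Thus Proposition~\ref{prop:isotropic} applies.
It gives $\oA = A/I$ with $I \subseteq \rad(A)$, and a non-zero $\theta \in \cK_{\oA}$ with
$b_{\oA}(\theta,\theta) \le 0$.
By Lemma~\ref{lem:form} there is a non-zero $x \in \cK_{\oA} \cap \Z^n$ with
$$
b_{\oA}(x,x) \le 0.
$$
Since $A$ is $E$-finite, $x$ is the weight of a rigid presentation $X = (P_1 \to P_0)$.
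Lemma~\ref{lem:rigid} gives $E(X,D\oA) = 0$.
So $\oP_1 \to \oP_0$ is injective.
It is not bijective, because $I \subseteq \rad(A)$ and $x \not= 0$.
Hence $C(\oX)$ is a non-zero factor module of $C(X)$, and $E(X,C(\oX)) = 0$ by rigidity.
Now \eqref{eq:cartan} and \eqref{eq:weight} give
$$
b_{\oA}(x,x) = x(C(\oX)) = \hom_A(C(X),C(\oX)) > 0.
$$
This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor1:main1} and \ref{cor2:main1}]
If $A$ has the dense orbit property, then \eqref{eq:G} holds with $\lambda = 0$, and the
conclusion of Theorem~\ref{thm:main1} fails.
So $A$ is $\tau$-tilting finite.

By \cite[Theorem~A]{MP26}, an algebra which is not $E$-finite has infinitely many bricks of
one dimension vector which are stable for one integral weight.
So Corollary~\ref{cor2:main1} follows from Theorem~\ref{thm:main1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1:main2}]
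(ii) $\implies$ (i):
For $Z \in \irr(A,d)$, equation \eqref{eq:delta} gives
$\eend_A(Z) - c(Z) \ge \eps d^2 \ge \eps\eend_A(Z)$.

(i) $\implies$ (ii):
Let $\lambda < 1$ be the supremum in (i).
Then \eqref{eq:G} holds.
If $A$ were $\tau$-tilting infinite, then by Corollary~\ref{cor2:main1} some
$Z \in \irr(A,d)$ would contain infinitely many orbits of bricks.
These orbits have dimension $d^2-1$, so $c(Z) \ge 1 = \eend_A(Z)$.
This contradicts (i).
Thus $A$ is $\tau$-tilting finite.
With $\eps$ as in Theorem~\ref{thm:main2}, each $Z \in \irr(A,d)$ satisfies
$$
\dim Z \le d^2 - (1-\lambda)\eend_A(Z) \le \big(1 - (1-\lambda)\eps\big)d^2. \qedhere
$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}
Let $A$ be the path algebra of the Kronecker quiver.
It is $\tau$-tilting infinite.
For each dimension vector $(d_1,d_2)$ there is one component $Z$, and
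$\delta(Z) = -(d_1-d_2)^2$.
So $\sup c(Z)/\eend_A(Z) = 1$, and the constant $1$ in Corollary~\ref{cor1:main2} is optimal.

\subsection{}\label{subsec:example2}
Let $R_k := K\langle y_1,\ldots,y_k \rangle/(y_1,\ldots,y_k)^2$.
This algebra is local, and hence $\tau$-tilting finite.
Each point of $\md(R_k,d)$ arises from a subspace $U \subseteq K^d$ together with $k$ linear
maps $K^d/U \to U$.
For $\dim U = s$ and $t := d-s$ these data form an irreducible variety of dimension $(k+1)st$.
If $s = t$, then a general module of this form determines $U$ as its radical.
So there is some $Z \in \irr(R_k,2s)$ with $\delta(Z) \ge (k-3)s^2$.
For $k \ge 4$ condition \eqref{eq:G} therefore fails.
In particular, the converse of Corollary~\ref{cor1:main1} is false.

\subsection{}\label{subsec:example3}
Let $A = KQ/(y,z)^2$, where $Q$ is the quiver
$$
\xymatrix{
1 \ar[r]^w & 2 \ar@(ul,ur)^y \ar@(dl,dr)_z
}
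$$
and the relations are the four products of two loops.
For $\xi \in K$ define a module $M_\xi$ with dimension vector $(1,2)$ by
$$
w \mapsto \begin{pmatrix} 1 \\ 0 \end{pmatrix}, \quad
y \mapsto \begin{pmatrix} 0&0 \\ 1&0 \end{pmatrix}, \quad
z \mapsto \begin{pmatrix} 0&0 \\ \xi&0 \end{pmatrix}.
$$
These are pairwise non-isomorphic bricks, so $A$ is $\tau$-tilting infinite.
Both simple modules occur in every large torsion-free class, since the algebras $A/Ae_iA$ are local.

An $A$-module is an $R_2$-module together with a linear map into it.
By Section~\ref{subsec:example2}, for each component $Z$ with dimension vector $(u,v)$ there
are $s,t \ge 0$ with $s+t = v$ and
$$
\delta(Z) \le 3st + uv - u^2 - v^2
= -\tfrac{1}{2}\big((s-t)^2 + (s-u)^2 + (t-u)^2\big) \le 0.
$$
Thus $c(Z) \le \eend_A(Z)$ for all $Z$, so the inequality in \eqref{eq:G} holds with
$\lambda = 1$.

On the other hand, let $I \subseteq \rad(A)$ be an ideal.
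The modules $\oP(1)$ and $\oP(2)$ have dimension vectors $(1,\alpha)$ and $(0,\beta)$ with
$\alpha \le \beta$ and $1 \le \beta \le 3$.
So
$$
b_{A/I}(x,x) = x_1^2 + \alpha x_1x_2 + \beta x_2^2
$$
is positive definite.
Hence Proposition~\ref{prop:isotropic} becomes false if one allows $\lambda = 1$.

\end{document}
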